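\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\cross}{\mathit{cross}}
\newcommand{\lce}{\mathit{lce}}
\newcommand{\str}{\mathit{str}}

\title{A Simpler Way to Count on General Run-Length Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Navarro and Pacheco [CPM 2025] proved that a text of length $n$, given by any run-length context-free grammar of size $g_{rl}$, has an index of size $O(g_{rl})$ that counts the occurrences of a pattern of length $m$ in time $O(m\log n+m\log^{2+\epsilon}g_{rl})$, for any constant $\epsilon>0$. We give a simpler proof of their theorem, with the same space, query time, and construction time. A double-counting identity turns each run-length rule into two ordinary points of the grid used for plain grammars, one of positive and one of negative weight. The proof needs no shortest periods, no Periodicity Lemma, and no classification of the run-length rules or of the pattern cuts.
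\end{abstract}

\section{Introduction}

A repetitive text $T[1\dd n]$ can often be described by a context-free grammar (CFG) that generates only $T$ and whose size $g$ is far below $n$ \cite{KY00}. Such a grammar can also serve as an index, which locates a pattern $P[1\dd m]$ in $T$ using $O(g)$ space \cite{CN12}. Run-length context-free grammars (RLCFGs) \cite{NIIBT16} additionally admit rules $A\to B^s$ at constant cost. They can be smaller than CFGs by a logarithmic factor, and they still support extracting substrings and locating patterns in space proportional to their size $g_{rl}$ \cite[App.~A]{CEKNP20}.

\emph{Counting} the occurrences of $P$ without listing them has proved harder. Navarro \cite{Nav19} solved the problem on CFGs by adding up weights over rectangles of a grid. Christiansen et al.~\cite{CEKNP20} reduced his query time to $O(m\log n+m\log^{2+\epsilon}g)$. They also handled their own RLCFG, in which every rule $A\to B^s$ generates a string whose shortest period is the length generated by $B$. Kociumaka et al.~\cite{KNO24} applied that method to another RLCFG with the same property.

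Arbitrary RLCFGs remained open until the work of Navarro and Pacheco \cite{NP25}, whose proof is the only one we know of. They divide the run-length rules into those that have the property above and those that do not. The former go to the structure of Christiansen et al. The latter give rise to three further cases, according to how a suffix of $P$ compares in length with $B$ and with the period. Each case has its own data structure, and the Periodicity Lemma \cite{FW65} connects the periods of the rules with that of $P$.

In this paper we prove the same theorem with no structure specific to run-length rules. Let $U$ be the string generated by $B$. In the infinite string $UUU\cdots$, exactly $s$ times as many occurrences of $P$ start in the first $s$ copies of $U$ as in the first copy. This fact expresses the contribution of $A\to B^s$ as the difference of two terms of the kind that Navarro's grid already adds up (Lemma~\ref{lem:key}). It then suffices to replace the infinite string by a substring of $T$.

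Sections~\ref{sec:basic} to~\ref{sec:counting} contain only known material, which the previous solution also requires. The new argument is Section~\ref{sec:solution}. Using two grid points for a run-length rule goes back to Christiansen et al.~\cite{CEKNP20}, and Navarro and Pacheco \cite{NP25} already use a negative weight in one of their cases. In both works those points cover only the short suffixes of $P$, whereas ours cover them all.

\section{Basic Concepts}\label{sec:basic}

We work on a RAM with words of $\Theta(\log n)$ bits and measure space in words. Symbols are integers of value $n^{O(1)}$, and $n\ge 2$.

\subsection{Strings}

We write $S[i\dd j]$ for a substring of $S$, $\rev{S}$ for its reverse, and $S^s$ for $s$ concatenated copies of it. For nonempty $S$, $S^\omega$ is the infinite string $SSS\cdots$. By $S\sqsubseteq S'$ we mean that $S$ is a prefix of $S'$, and by $S\sqsubset S'$ that it is a proper prefix. A \emph{cut} $P=R\mid Q$ splits $P$ into a nonempty prefix $R$ and a nonempty suffix $Q$.

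Let $\lce(i,j)$ be the length of the longest common prefix of $T[i\dd n]$ and $T[j\dd n]$, which is $0$ if either is empty. In $O(n\log n)$ time one can build the suffix array of $T$ and a structure that returns any $\lce(i,j)$ in constant time \cite{MM93,BF00}. We use both during construction only.

\subsection{Karp--Rabin signatures}

The Karp--Rabin fingerprint \cite{KR87} of $S$ is $\phi(S)=\sum_i S[i]\,\beta^{i-1}\bmod\mu$, for a prime $\mu=n^{O(1)}$ and $0<\beta<\mu$.

\begin{lemma}[\cite{BGSV14}]\label{lem:kr}
One can choose $\phi$ in $O(n\log n)$ expected time so that, for every $e$, distinct substrings of $T$ of length $2^e$ have distinct fingerprints.
\end{lemma}

The \emph{signature} of a nonempty string $S$ consists of $|S|$ and the fingerprints of its prefix and suffix of length $2^{\lfloor\log_2|S|\rfloor}$. Two substrings of $T$ are thus equal if and only if their signatures are. After linear-time preprocessing of any string, the signature of any of its substrings is available in constant time.

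\subsection{Range sums on grids}

\begin{lemma}[\cite{Cha88}]\label{lem:sum}
For any constant $\epsilon>0$, a set of $k$ grid points with $O(\log n)$-bit integer weights can be stored in $O(k)$ space, in $O(k\log k)$ time, so that the total weight inside any orthogonal rectangle is found in $O(\log^{2+\epsilon}k)$ time.
\end{lemma}

Negative weights are harmless: one can keep them in a second grid and subtract.

\subsection{Run-length grammars}\label{sec:rl}

An RLCFG is an acyclic grammar with one rule per nonterminal. A rule is either $A\to\alpha_1\cdots\alpha_t$, of size $t$, or $A\to B^s$ with $s\ge2$, of size $2$. The total size is $g_{rl}$, and as usual we take $g_{rl}=O(n)$. The string generated by a symbol $A$ is $\exp(A)$, its length is $|A|$, and the initial symbol generates $T$. In linear time, we remove unused, empty, and unary rules, and split the long ones. The size stays $O(g_{rl})$ and every rule becomes $A\to BC$ or $A\to B^s$, where $B$ and $C$ are terminals or nonterminals.

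In the \emph{parse tree}, a node with rule $A\to B^s$ has $s$ children labeled $B$. Let $c(A)$ be the number of nodes labeled $A$. The tree has fewer than $2n$ nodes, so a traversal in $O(n)$ time yields $T$, all the values $c(A)$, and a position in $T$ of each $\exp(A)$.

\begin{lemma}[{\cite[Secs.~3 and 4.1]{NOU22}; see also \cite[App.~A]{CEKNP20}}]\label{lem:access}
From the RLCFG and $\phi$, one can build in $O(g_{rl}\log n)$ time a structure of size $O(g_{rl})$ that computes the fingerprint of any substring of $T$ in time $O(\log n)$, and extracts any substring of length $\ell$ in time $O(\ell+\log n)$.
\end{lemma}

The structure is an equivalent RLCFG of size $O(g_{rl})$ and height $O(\log n)$, which is obtained in linear time. It stores a constant number of values per nonterminal, each computed in $O(\log n)$ time. Extraction is a partial traversal of its parse tree.

\section{Grammar Indexing with a Grid}\label{sec:grid}

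Following K\"arkk\"ainen and Ukkonen \cite{KU96}, grammar indexes look for the occurrences of $P$ that cross a boundary between two strings. We give a name to their number.

\begin{definition}\label{def:cross}
Let $X$ be a finite string and $Y$ a finite or infinite one. Then $\occ(X)$ is the number of occurrences of $P$ in $X$, and $\cross(X,Y)$ is the number of occurrences of $P$ in $XY$ that start in $X$ and end in $Y$. Equivalently, $\cross(X,Y)$ is the number of cuts $P=R\mid Q$ such that $R$ is a suffix of $X$ and $Q\sqsubseteq Y$.
\end{definition}

The first step of such indexes is to find a lexicographic range for each side of each cut. The next lemma is the standard tool for this \cite{BEGV18}, \cite[Sec.~6 and App.~A]{CEKNP20}. We include a proof so that its construction time, and its validity for arbitrary substrings of $T$, can be checked.

\begin{lemma}\label{lem:ranges}
Let $\mathcal Y$ be a list of $O(g_{rl})$ substrings of $T$, given by their endpoints. In $O(n\log n)$ expected time we can sort $\mathcal Y$ and build a structure of size $O(g_{rl})$ that, given $P[1\dd m]$ with $m\le n$, finds the range of strings of $\mathcal Y$ prefixed by each nonempty suffix $Q$ of $P$, in total time $O(m\log n)$.
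\end{lemma}

\begin{proof}
We sort $\mathcal Y$ and build its compacted trie using $\lce$ queries. Each node $v$ stores the signature and the endpoints in $T$ of the string $\str(v)$ it spells, the range of $\mathcal Y$ prefixed by $\str(v)$, and a perfect hash table \cite{FKS84} of its children by first symbol. We also keep a centroid decomposition of the trie and the structure of Lemma~\ref{lem:access}. All this fits in the stated space and construction time.

Suppose first that $Q$ occurs in $T$, so that comparisons by signature are exact. The nodes $v$ with $\str(v)\sqsubset Q$ form a path from the root, and we search for its last node $u$. At each step we test the centroid $v$ of the current component in constant time. If $\str(v)\sqsubset Q$, we record $v$ and move to the subcomponent holding the child of $v$ by the next symbol of $Q$. Otherwise we move to the subcomponent holding the parent of $v$. After $O(\log n)$ steps there is no such subcomponent, and $u$ is the last node recorded (the root, if none was).

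Let $u'$ be the child of $u$ by the next symbol of $Q$. Then $Q$ prefixes some string of $\mathcal Y$ if and only if $u'$ exists and $Q\sqsubseteq\str(u')$. We test this in $O(\log n)$ time by computing the signature of $\str(u')[1\dd|Q|]$ with Lemma~\ref{lem:access}. If the test succeeds, we \emph{accept} $Q$ with the range of $u'$; otherwise we report the empty range.

We run this procedure on all the suffixes of $P$, in time $O(m\log n)$. Its only possible error is to accept a suffix that does not occur in $T$, whose true range is empty. An accepted $Q$ occurs in $T$ if and only if it equals $\str(u')[1\dd|Q|]$, which one extraction decides. The suffixes of $P$ that occur in $T$ are those up to some length. A binary search over the accepted suffixes therefore identifies all the errors, in time $O((m+\log n)\log m)\subseteq O(m\log n)$.
\end{proof}

Combining these ranges with range sums gives the grid of Navarro \cite{Nav19}, in the following form.

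\begin{lemma}\label{lem:grid}
Consider $O(g_{rl})$ triples $(X_j,Y_j,w_j)$, where $X_j$ and $Y_j$ are substrings of $T$ given by their endpoints and $w_j\in[-n,n]$ is an integer. For any constant $\epsilon>0$, we can build in $O(n\log n)$ expected time a structure of size $O(g_{rl})$ that, given $P[1\dd m]$ with $m\le n$, computes $\sum_j w_j\cdot\cross(X_j,Y_j)$ in time $O(m\log n+m\log^{2+\epsilon}g_{rl})$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ranges} to the strings $Y_j$. We also apply it to the strings $\rev{X_j}$ on the text $\rev{T}$, whose grammar is obtained by reversing every rule. Triple $j$ becomes a point of weight $w_j$ whose coordinates are the positions of $\rev{X_j}$ and $Y_j$ in the two sorted lists. For a cut $P=R\mid Q$, the ranges of $\rev{R}$ and $Q$ define a rectangle containing exactly the triples where $R$ is a suffix of $X_j$ and $Q\sqsubseteq Y_j$. Adding the $m-1$ rectangle sums of Lemma~\ref{lem:sum} thus includes each $w_j$ exactly $\cross(X_j,Y_j)$ times.
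\end{proof}

\section{Counting with Grammars}\label{sec:counting}

Let $2\le m\le n$. Inside $\occ$, $\cross$, and triples, a grammar symbol will stand for its expansion. For each internal node of the parse tree, take the value of $\occ$ on its label and subtract the values on the labels of its children. These differences telescope to $\occ(T)$, because no leaf contains $P$. For a rule $A\to BC$ the difference is $\cross(B,C)$, so grouping the nodes by label gives
\begin{equation}\label{eq:total}
\occ(T)=\sum_{A\to BC}c(A)\cdot\cross(B,C)\;+\sum_{A\to B^s}c(A)\cdot\bigl(\occ(A)-s\cdot\occ(B)\bigr).
\end{equation}
On a CFG there is no second sum, and Lemma~\ref{lem:grid} evaluates the first. This is Navarro's solution \cite{Nav19}.

The earlier solutions for RLCFGs \cite{CEKNP20,KNO24,NP25} evaluate the second sum cut by cut. If $R$ is a suffix of $\exp(B)$ and $Q\sqsubseteq\exp(B)^{s-1}$, then the cut $R\mid Q$ accounts for $s-\lceil|Q|/|B|\rceil$ occurrences in the rule $A\to B^s$. This number depends on both the rule and the query, so it cannot be stored as a weight. Those solutions use periods in order to recover it.

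\section{Our Solution}\label{sec:solution}

We do not try to obtain the right number for each cut. We use fixed weights that give the right total once all the cuts are added.

\subsection{A run-length rule as two points}

\begin{lemma}\label{lem:key}
For every nonempty string $U$ and every $s\ge1$,
\[
\occ(U^s)-s\cdot\occ(U)\;=\;s\cdot\cross(U,U^\omega)-\cross(U^s,U^\omega).
\]
\end{lemma}

\begin{proof}
Let $N_t$ be the number of occurrences of $P$ in $U^\omega$ that start within the first $t$ copies of $U$. Since $U^\omega=U^t\cdot U^\omega$, and each such occurrence ends either inside those copies or after them, $N_t=\occ(U^t)+\cross(U^t,U^\omega)$. Every copy of $U$ is followed by the same infinite string, so equally many occurrences start in each copy. Hence $N_s=s\cdot N_1$, which is the claim.
\end{proof}

For example, let $U=\mathtt{abab}$, $s=3$, and $P=\mathtt{babab}$, which occurs at the even positions of $U^\omega$. The occurrences at $2$ and $4$ cross the end of $U$, and those at $10$ and $12$ cross the end of $U^3$. As $\occ(U)=0$, the lemma gives $\occ(U^3)=3\cdot2-2=4$; these are the occurrences at $2$, $4$, $6$, and $8$.

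With $U=\exp(B)$, the term of a rule $A\to B^s$ in Eq.~\eqref{eq:total} is therefore the contribution of the two triples $(B,\,U^\omega,\,s\cdot c(A))$ and $(A,\,U^\omega,\,-c(A))$.

\subsection{Truncating the infinite strings}

Lemma~\ref{lem:grid} takes substrings of $T$, so we keep only the part of $U^\omega$ that a pattern occurring in $T$ can reach.

\begin{definition}
For a rule $A\to B^s$, let $Z_B$ be the longest prefix of $\exp(B)^\omega$ that occurs in $T$.
\end{definition}

\begin{lemma}\label{lem:trunc}
If $P$ occurs in $T$, then $\cross(X,\exp(B)^\omega)=\cross(X,Z_B)$ for every $X$. Further, an occurrence in $T$ of every $Z_B$ can be found in total time $O(n\log n)$.
\end{lemma}

\begin{proof}
If $P$ occurs in $T$, so does every suffix $Q$ of $P$. Then $Q\sqsubseteq\exp(B)^\omega$ if and only if $Q\sqsubseteq Z_B$, which proves the equality.

To find $Z_B$, we binary search for $\exp(B)^\omega$ in the suffix array of $T$; the longest match is with one of its two lexicographic neighbors. Let $\exp(B)$ occur at position $j$. The longest common prefix of $T[i\dd n]$ and $\exp(B)^\omega$ has length $\lce(i,j)$ if this value is below $|B|$, and length $|B|+\lce(i,i+|B|)$ otherwise. Each comparison thus takes constant time, and each rule takes $O(\log n)$ time.
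\end{proof}

It remains to decide whether $P$ occurs in $T$ at all. The points used for locating \cite[App.~A.4]{CEKNP20} suffice for this, since multiplicities no longer matter.

\begin{lemma}\label{lem:exists}
A pattern $P$ of length $m\ge2$ occurs in $T$ if and only if
\[
\sum_{A\to BC}\cross(B,C)\;+\sum_{A\to B^s}\cross(B,B^{s-1})\;>\;0 .
\]
\end{lemma}

\begin{proof}
If the term of $A$ is positive, then $P$ occurs in $\exp(A)$ and hence in $T$. Conversely, if $P$ occurs in $T$, let $A$ be a nonterminal with the shortest expansion containing $P$. An occurrence in $\exp(A)$ starts in one child of $A$ and ends in another. If $A\to BC$, this gives $\cross(B,C)>0$. If $A\to B^s$, we shift the occurrence left by a multiple of $|B|$ so that it starts in the first child, which gives $\cross(B,B^{s-1})>0$.
\end{proof}

\subsection{The final result}

\begin{theorem}[{cf.~\cite{NP25}}]
Given an RLCFG of size $g_{rl}$ for $T[1\dd n]$ and a constant $\epsilon>0$, an index of size $O(g_{rl})$ can be built in $O(n\log n)$ expected time that returns the number of occurrences in $T$ of any pattern $P[1\dd m]$ in time $O(m\log n+m\log^{2+\epsilon}g_{rl})\subseteq O(m\log^{2+\epsilon}n)$.
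\end{theorem}

\begin{proof}
We store the values $c(a)$ of the $O(g_{rl})$ terminals in a sorted table, and build two instances of Lemma~\ref{lem:grid} on the following triples.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Rule & First grid & Second grid\\ \hline
$A\to BC$ & $(B,\,C,\,1)$ & $(B,\,C,\,c(A))$\\
$A\to B^s$ & $(B,\,B^{s-1},\,1)$ & $(B,\,Z_B,\,s\cdot c(A))$ and $(A,\,Z_B,\,-c(A))$
\end{tabular}
\end{center}
There are $O(g_{rl})$ triples. Their strings are substrings of $T$, with endpoints given by Section~\ref{sec:rl} and Lemma~\ref{lem:trunc}. Their weights lie in $[-n,n]$, because $c(A)\cdot|A|\le n$ and $s\le|A|$. The space and construction time are then as claimed.

If $m>n$ the answer is $0$, and if $m=1$ we binary search the table. Otherwise we query the first grid. If it returns $0$, the answer is $0$ by Lemma~\ref{lem:exists}. If not, $P$ occurs in $T$ and we return the value of the second grid. By Lemmas~\ref{lem:trunc} and~\ref{lem:key}, the two triples of each rule $A\to B^s$ contribute $c(A)\cdot(\occ(A)-s\cdot\occ(B))$ to that value, so it equals $\occ(T)$ by Eq.~\eqref{eq:total}. The time is that of two queries to Lemma~\ref{lem:grid}.
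\end{proof}

The answers are always correct and the query time is worst-case; randomization affects only the construction time.

\section{Conclusion}

We have reproved the theorem of Navarro and Pacheco \cite{NP25} by reducing counting on an arbitrary RLCFG to two queries of the kind that counts on a CFG. One identity covers every run-length rule and every pattern, and it replaces both their case analysis and the period-based structure of Christiansen et al.~\cite{CEKNP20} on which that analysis builds. The range sums are used as a black box, so any other space-time tradeoff for them carries over to RLCFGs.

\end{document}
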